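\documentclass[12pt]{scrartcl}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}
\usepackage{indentfirst}
\addtokomafont{section}{\rmfamily}
\addtokomafont{subsection}{\rmfamily}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Un}{\operatorname{U}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\ii}{\mathrm{i}}
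\newcommand{\Eop}{\mathrm{E}}
\newcommand{\EH}{\mathcal{S}}
\newcommand{\LL}{\Delta_{\mathrm{L}}}
\newcommand{\quadric}{\mathscr{Q}}
\newcommand{\Ltwo}[2]{\big(#1,#2\big)_{L^2}}

\title{\rmfamily On the rigidity of the complex Grassmannians: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Schwahn and Semmelmann that determines which infinitesimal Einstein deformations of the Grassmannian of $p$-planes in $\C^n$ are integrable to second order, and that implies rigidity for odd $n$. Koiso's obstruction is read off from the total scalar curvature of a line of Hermitian metrics. For the deformation attached to a projection of rank one, it reduces to the third moments of a beta distribution.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider a closed Einstein manifold $(M,g)$ with $\Ric_g=Eg$. The metric is \emph{rigid} if, up to scaling and diffeomorphisms, it is isolated among Einstein metrics. The first order approximation to the moduli space is the space $\varepsilon(g)$ of \emph{infinitesimal Einstein deformations}. It consists of the symmetric $2$-tensors $h$ with
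\[\tr_gh=0,\qquad\delta h=0,\qquad\LL h=2Eh,\]
where $\LL$ denotes the Lichnerowicz Laplacian. To go beyond first order, one views Einstein metrics as the zeros of the operator
\[\Eop(g):=\Ric_g-\frac{\int_M\scal_g\vol_g}{\dim M\cdot\Vol(M,g)}\,g,\]
and calls $h\in\varepsilon(g)$ \emph{integrable to second order} if $\Eop(g+th+\frac{t^2}{2}h_2)=O(t^3)$ for some symmetric $2$-tensor $h_2$. The general theory is due to Koiso \cite[\S4]{Koiso82}, see also \cite[\S12]{besse}.

\begin{prop}[Koiso]
\label{koiso}
An element $h\in\varepsilon(g)$ is integrable to second order if and only if $\Eop_g''(h,h)$ is $L^2$-orthogonal to $\varepsilon(g)$. If this holds only for $h=0$, then $g$ is rigid.
\end{prop}

The cubic form $\Psi(h):=\Ltwo{\Eop_g''(h,h)}{h}$ on $\varepsilon(g)$ is known as the \emph{Koiso obstruction}.

For the Grassmannians considered below, Koiso found that $\varepsilon(g)\cong\su(n)$ as an $\SU(n)$-module (\cite{Koiso80}, see also \cite[Prop.~8.4]{GG04}). The second order problem was solved for $2$-planes by Nagy and Semmelmann \cite{NS23}, and in general by Schwahn and Semmelmann \cite{SS24}. Independently, Hall \cite{Hall24} proved rigidity for odd $n$; see also the subsequent joint article \cite{HSS}. Our purpose is to give a short proof of the main result of \cite{SS24}.

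\begin{thm}
\label{main}
Let $g$ be the symmetric metric on $M=\SU(n)/\mathrm{S}(\Un(p)\times\Un(q))$, where $n=p+q$ and $p,q\geq2$.
\begin{enumerate}[\upshape(i)]
\item Under an equivariant linear isomorphism $\varepsilon(g)\cong\su(n)$, the deformations that are integrable to second order correspond to the points of
\[\quadric=\left\{X\in\su(n)\,\middle|\,X^2=\frac{\tr(X^2)}{n}I_n\right\}.\]
\item For odd $n$, no nonzero element of $\varepsilon(g)$ is integrable to second order, and $g$ is rigid.
\end{enumerate}
\end{thm}

As in the work of Batat, Hall, Murphy and Waldron on $\SU(n)$ \cite{BHMW}, invariant theory reduces the theorem to the claim $\Psi\neq0$, and all the difficulty lies there. In \cite{SS24} the claim is derived from a formula of \cite{NS23}, by means of contraction identities for parallel $4$-forms and relations between cubic integrals of Killing fields. The cases $p\neq q$ and $p=q$ rest on separate nonvanishing results. In \cite{Hall24}, Koiso's original formula, which contains second derivatives of $h$, is evaluated on a single deformation. That calculation uses local coordinates and an integration method of Adler and van Moerbeke, and it leaves out $p=q$.

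We too test a single deformation, namely the one attached to a projection of rank one. It is diagonal in a basis of matrix units, and the only derivative we need, the torsion of the Hermitian metric $g+th$, has four kinds of nonzero components. The integrand of $\Psi$ is then an explicit cubic polynomial in one function $x:M\to[0,1]$, whose moments are classical. The calculation is the same for all $p$ and $q$.

The article is organized in three steps. In \S\ref{sec:hermitian} we express $\Psi$ through the torsion. The result is a version of the K\"ahler formula of \cite{NS23}, but we prove it directly from Gauduchon's scalar curvature identity. In \S\ref{sec:ied} we write down the deformations, using the construction of Gasqui--Goldschmidt \cite{GG04} and Hall \cite{Hall24}, and compute their torsion. In \S\ref{sec:obstruction} we evaluate $\Psi$ and deduce Theorem~\ref{main}. Besides Koiso's results above and Gauduchon's identity, we quote only standard facts on symmetric spaces and matrix invariants. No result of \cite{Hall24,HSS,NS23,SS24} is used.

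\section{Hermitian variations of K\"ahler--Einstein metrics}
\label{sec:hermitian}

Let $(M,J)$ be a compact complex manifold of complex dimension $m$. We regard $TM\cong T^{1,0}M$ as a complex vector bundle, and traces of its endomorphisms are complex traces. A Hermitian metric is written as $g=2\operatorname{Re}\langle\cdot,\cdot\rangle$, where $\langle\partial_i,\partial_j\rangle=g_{i\bar j}$ in holomorphic coordinates. Its \emph{Chern scalar curvature} and \emph{torsion} are
\[s_{\mathrm{C}}=-g^{i\bar j}\partial_i\partial_{\bar j}\log\det(g_{k\bar l}),\qquad\tau_{ij\bar k}=\partial_ig_{j\bar k}-\partial_jg_{i\bar k}.\]
Put $|\tau|^2=\sum_{i<j}\sum_k|\tau_{ij\bar k}|^2$ in a unitary frame. Gauduchon's identity (\cite[(33)]{Gau84}, see also \cite[Cor.~1.13]{LY}), integrated over $M$, states that every Hermitian metric satisfies
\begin{equation}
\label{gauduchon}
\int_M\scal_g\vol_g=\int_M\big(2s_{\mathrm{C}}-|\tau|^2\big)\vol_g.
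\end{equation}

Now let $g$ be K\"ahler--Einstein, and let $h=g(H\cdot,\cdot)$ for a field $H$ of Hermitian endomorphisms. Denote by $\nabla'_uH$ the part of $\nabla_uH$ that is complex-linear in $u$, and set
\[T(u,v):=(\nabla'_uH)v-(\nabla'_vH)u.\]
At each point, choose a unitary basis $(e_i)$ with $He_i=\lambda_ie_i$ and define
\begin{equation}
\label{defL}
T_{ij\bar k}:=\langle T(e_i,e_j),e_k\rangle,\qquad L:=\sum_{i<j}\sum_k(\lambda_i+\lambda_j+\lambda_k)\,|T_{ij\bar k}|^2.
\end{equation}
Since $g$ is K\"ahler, the Hermitian metric $g_t:=g+th$ has torsion $(\tau_t)_{ij\bar k}=tT_{ij\bar k}$. Therefore
\begin{equation}
\label{torsionnorm}
|\tau_t|^2_{g_t}=\sum_{i<j}\sum_k\frac{t^2\,|T_{ij\bar k}|^2}{(1+t\lambda_i)(1+t\lambda_j)(1+t\lambda_k)}=t^2|T|^2-t^3L+O(t^4).
\end{equation}
In particular $L$ is a smooth function that does not depend on the chosen bases.

\begin{prop}
\label{psihermitian}
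If $h=g(H\cdot,\cdot)$ lies in $\varepsilon(g)$, then
\begin{equation}
\label{psi}
\Psi(h)=\int_M\big(8E\tr(H^3)-6L\big)\vol_g.
\end{equation}
\end{prop}
\begin{proof}
We compute in two ways the third derivative at $t=0$ of
\[\EH(t):=\int_M\big(\scal_{g_t}-2(m-1)E\big)\vol_{g_t}.\]
The first way is known, cf.~\cite{KS}. Since $h\in\varepsilon(g)$, the tensor $Z_t:=\Ric_{g_t}-Eg_t$ is $O(t^2)$, and its second derivative at $t=0$ differs from $\Eop''_g(h,h)$ by a multiple of $g$. The first variation of the total scalar curvature and $\tr_gh=0$ give
\[\EH'(t)=-\int_Mg_t\big(Z_t-\tfrac12(\tr_{g_t}Z_t)g_t,\,h\big)\vol_{g_t}=-\frac{t^2}{2}\Psi(h)+O(t^3).\]
Hence $\EH'''(0)=-\Psi(h)$.

For the second way, let $f_t:=\log\det(\Id+tH)$. As $\tr H=0$, we have
\[f_t=-\frac{t^2}{2}\tr(H^2)+\frac{t^3}{3}\tr(H^3)+O(t^4).\]
The Einstein equation for $g$ reads $-\partial_i\partial_{\bar j}\log\det(g_{k\bar l})=Eg_{i\bar j}$, so
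\[\vol_{g_t}=e^{f_t}\vol_g,\qquad s_{\mathrm{C}}(g_t)=E\tr\big((\Id+tH)^{-1}\big)-g_t^{i\bar j}\partial_i\partial_{\bar j}f_t.\]
The last term does not contribute below order four. Indeed, $f_t=O(t^2)$ implies
\[\int_Mg_t^{i\bar j}\partial_i\partial_{\bar j}f_t\,\vol_{g_t}=\int_M\big(g^{i\bar j}-th^{i\bar j}\big)\partial_i\partial_{\bar j}f_t\,\vol_g+O(t^4),\]
and the integral on the right vanishes because $g$ and $h$ are divergence-free. Thus \eqref{gauduchon} and \eqref{torsionnorm} yield
\begin{align}
\EH(t)&=\int_M\Big(2E\big(1+t^2\tr(H^2)-t^3\tr(H^3)\big)-t^2|T|^2+t^3L\Big)e^{f_t}\vol_g+O(t^4)\notag\\
&=\int_M\Big(2E+t^2\big(E\tr(H^2)-|T|^2\big)+t^3\big(L-\tfrac43E\tr(H^3)\big)\Big)\vol_g+O(t^4).\label{expansion}
\end{align}
Multiplying the coefficient of $t^3$ by $-6$ gives \eqref{psi}.
\end{proof}

\section{The infinitesimal Einstein deformations}
\label{sec:ied}

From now on $M$ is the Grassmannian of $p$-planes $V\subset\C^n$, with $n=p+q$ and $p,q\geq2$. Its tangent space is $T_VM=\Hom(V,V^\perp)$. Theorem~\ref{main} is insensitive to scaling, so we may take $g=2\operatorname{Re}\langle\cdot,\cdot\rangle$ with $\langle u,v\rangle=\tr(uv^\ast)$. Writing matrices in blocks according to $\C^n=V\oplus V^\perp$, the geodesic with initial velocity $u$ is $s\mapsto\exp(sX_u)V$, where
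\[X_u=\begin{pmatrix}0&-u^\ast\\u&0\end{pmatrix}\in\su(n),\]
and parallel transport along it is given by the action of $\exp(sX_u)$. The negative of the Killing form of $\su(n)$ induces the metric $2ng$, whose Einstein constant is $\frac12$ \cite[Prop.~7.93]{besse}. Hence $g$ is K\"ahler--Einstein with $E=n$.

We shall use the constants
\begin{equation}
\label{constants}
P:=p^2-1,\qquad Q:=q^2-1,\qquad\alpha:=\frac{pQ}{n},\qquad\beta:=\frac{qP}{n},
\end{equation}
and their combinations
\begin{equation}
\label{kappagamma}
\kappa:=\alpha+\beta=pq-1,\qquad\gamma:=\frac{\beta}{q}-\frac{\alpha}{p}=\frac{P-Q}{n}=p-q.
\end{equation}

\begin{defn}
Let $A\in\ii\su(n)$ be a trace-free Hermitian matrix. At $V\in M$, write
\[A=\begin{pmatrix}a&b^\ast\\b&c\end{pmatrix},\]
and let $a_0$ and $c_0$ be the trace-free parts of $a$ and $c$. We define $h_A:=g(H_A\cdot,\cdot)$, where
\[H_Av:=\alpha\,va_0+\beta\,c_0v,\qquad v\in\Hom(V,V^\perp).\]
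\end{defn}

The endomorphism $H_A$ is Hermitian and trace-free, and $A\mapsto h_A$ is $\SU(n)$-equivariant.

\begin{lem}
\label{torsion}
The tensor $T$ associated to $H_A$ is
\[T(u,v)=\kappa\,(vb^\ast u-ub^\ast v)+\gamma\,\big(\tr(b^\ast u)v-\tr(b^\ast v)u\big).\]
\end{lem}
\begin{proof}
By the description of parallel transport, $\nabla_uH_A$ is obtained from $H_A$ on replacing $A$ with
\[\frac{d}{ds}\Big|_{s=0}\exp(-sX_u)A\exp(sX_u)=[A,X_u].\]
The diagonal blocks of this matrix are $b^\ast u+u^\ast b$ and $-ub^\ast-bu^\ast$. Keeping the terms that are complex-linear in $u$ and passing to trace-free parts, we find
\[(\nabla'_uH_A)v=\alpha\,vb^\ast u-\beta\,ub^\ast v+\gamma\tr(b^\ast u)v.\]
It remains to antisymmetrize in $u$ and $v$.
\end{proof}

\begin{prop}
\label{param}
The map $A\mapsto h_A$ is an isomorphism $\ii\su(n)\to\varepsilon(g)$.
\end{prop}
\begin{proof}
Since $\tr H_A=0$, the trace of $v\mapsto T(u,v)$ equals $-\sum_k\langle(\nabla'_{e_k}H_A)u,e_k\rangle$. This is the $(1,0)$-part of the real $1$-form $\delta h_A$, evaluated on $u$. By Lemma~\ref{torsion} and \eqref{kappagamma}, the same trace is
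\[\big(\kappa(q-p)+\gamma(pq-1)\big)\tr(b^\ast u)=0.\]
So $\delta h_A=0$. On a compact symmetric space with its Killing form metric, $\LL$ acts on tensor fields as the Casimir operator of the group \cite[Lem.~5.2]{MS10}. On the adjoint representation this operator has eigenvalue $1$, which is twice the Einstein constant of that metric. Equivariance and rescaling give $\LL h_A=2Eh_A$, hence $h_A\in\varepsilon(g)$.

The map $A\mapsto h_A$ is nonzero because $p,q\geq2$, so it is injective by irreducibility. It is surjective by Koiso's result $\varepsilon(g)\cong\su(n)$.
\end{proof}

\section{The second order obstruction}
\label{sec:obstruction}

We now evaluate the two terms of \eqref{psi} on one deformation.

\subsection{A projection of rank one}

Fix a unit vector $\xi\in\C^n$, and let $A=\xi\xi^\ast-\frac1nI_n$ and $H=H_A$. For $V\in M$, let $x$ and $y=1-x$ be the squared lengths of the components of $\xi$ in $V$ and $V^\perp$. Choose unitary bases of $V$ and $V^\perp$ such that these components are $\sqrt{x}$ and $\sqrt{y}$ times the respective first basis vectors. Each block of $\xi\xi^\ast$ then vanishes outside its upper left entry, so
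\[a_0=x\operatorname{diag}\big(\delta_{j1}-\tfrac1p\big)_{j\leq p},\qquad c_0=y\operatorname{diag}\big(\delta_{i1}-\tfrac1q\big)_{i\leq q},\qquad b=\sqrt{xy}\,e_{11}.\]
Here $e_{ij}$, with $1\leq i\leq q$ and $1\leq j\leq p$, are the matrix units. They form a unitary basis of $T_VM$ in which $H$ is diagonal:
\begin{equation}
\label{eigenvalues}
He_{ij}=(\mu_j+\nu_i)e_{ij},\qquad\mu_j=\alpha x\big(\delta_{j1}-\tfrac1p\big),\qquad\nu_i=\beta y\big(\delta_{i1}-\tfrac1q\big).
\end{equation}

Let $\av(f)$ denote the mean value of a function $f$ on $M$. By unitary invariance, $x$ is distributed as $|z_1|^2+\ldots+|z_p|^2$ on the unit sphere of $\C^n$. This is the beta distribution, with density proportional to $x^{p-1}(1-x)^{q-1}$. With $N:=n(n+1)(n+2)$ we thus have
\begin{equation}
\label{moments}
\av(x^3)=\frac{p(p+1)(p+2)}{N},\qquad\av(x^2y)=\frac{p(p+1)q}{N},
\end{equation}
and likewise with $(x,p)$ and $(y,q)$ exchanged. Both terms of \eqref{psi} will be expressed through
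\[C:=\frac{pqPQ}{nN},\qquad D:=\alpha Q+\beta P.\]

\subsection{The algebraic term}

\begin{lem}
\label{firstterm}
$n\av(\tr H^3)=C(\kappa PQ-3D)$.
\end{lem}
\begin{proof}
As $\sum_j\mu_j=\sum_i\nu_i=0$, we have $\tr H^3=q\sum_j\mu_j^3+p\sum_i\nu_i^3$. Moreover $\sum_j\mu_j^3=\alpha^3x^3(p-1)(p-2)/p^2$. By \eqref{moments} and $n\alpha=pQ$,
\[n\av\Big(q\sum_j\mu_j^3\Big)=\frac{nq\alpha^3(p^2-1)(p^2-4)}{pN}=C\alpha Q(P-3).\]
In the same way the $\nu_i$ contribute $C\beta P(Q-3)$. Now add and use $\alpha+\beta=\kappa$.
\end{proof}

\subsection{The torsion term}

\begin{lem}
\label{secondterm}
$\av(L)=2C(\kappa PQ-2D)$.
\end{lem}
\begin{proof}
Put
\[\kappa_+:=\kappa+\gamma=(p-1)(q+1),\qquad\kappa_-:=\kappa-\gamma=(p+1)(q-1),\]
so that $\kappa_+\kappa_-=PQ$. We have $e_{ij}b^\ast e_{kl}=\sqrt{xy}\,\delta_{j1}\delta_{k1}e_{il}$ and $\tr(b^\ast e_{ij})=\sqrt{xy}\,\delta_{i1}\delta_{j1}$. By Lemma~\ref{torsion}, $T$ therefore vanishes on all unordered pairs of basis vectors except possibly the following, where $i,j\geq2$.
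\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
(u,v)&T(u,v)&\text{number of pairs}\\\hline
(e_{11},e_{i1})&\kappa_+\sqrt{xy}\,e_{i1}&q-1\\
(e_{11},e_{1j})&-\kappa_-\sqrt{xy}\,e_{1j}&p-1\\
(e_{11},e_{ij})&\gamma\sqrt{xy}\,e_{ij}&(p-1)(q-1)\\
(e_{1j},e_{i1})&\kappa\sqrt{xy}\,e_{ij}&(p-1)(q-1)
\end{array}
\]
Using $\kappa^2+\gamma^2=\frac12(\kappa_+^2+\kappa_-^2)$, we obtain
\begin{align*}
|T|^2&=xy\big((q-1)\kappa_+^2+(p-1)\kappa_-^2+(p-1)(q-1)(\kappa^2+\gamma^2)\big)\\
&=\tfrac12xy\big(\kappa_-\kappa_+^2+\kappa_+\kappa_-^2\big)=\kappa PQ\,xy.
\end{align*}

Insert the eigenvalues \eqref{eigenvalues} into \eqref{defL} and write $L=L_\mu+L_\nu$ accordingly. Each line of the table involves three matrix units, namely two arguments and one value. In the first line all three have column index $1$, and in every other line exactly one does. The sum of the three $\mu$'s is thus $\alpha x(3-\frac3p)$ in the first line and $\alpha x(1-\frac3p)$ in the others. Hence
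\[L_\mu=\alpha x^2y\Big(\big(1-\tfrac3p\big)\kappa PQ+2(q-1)\kappa_+^2\Big).\]
By \eqref{moments} and $(p+1)(q-1)\kappa_+=PQ$,
\begin{align*}
\av(L_\mu)&=Cn\alpha\Big((p+1)\big(1-\tfrac3p\big)\kappa+2\kappa_+\Big)=Cn\alpha\Big(\big(p-\tfrac3p\big)\kappa+2\gamma\Big)\\
&=C\big(\kappa Q(P-2)+2\alpha(P-Q)\big),
\end{align*}
where the last step uses $n\alpha=pQ$ and $n\gamma=P-Q$. Counting row indices instead, with the second line of the table in the role of the first, gives
\[\av(L_\nu)=C\big(\kappa P(Q-2)+2\beta(Q-P)\big).\]
The sum is $2C(\kappa PQ-2D)$, because $(\alpha+\beta)(P+Q)-(\alpha-\beta)(P-Q)=2D$.
\end{proof}

\begin{rem}
The same data provide a check on the normalizations. From $\av(x^2)=\frac{p(p+1)}{n(n+1)}$, $\av(y^2)=\frac{q(q+1)}{n(n+1)}$ and $\av(xy)=\frac{pq}{n(n+1)}$ one gets
\[n\av(\tr H^2)=\frac{q\alpha^2P+p\beta^2Q}{n+1}=\frac{pq\,\kappa PQ}{n(n+1)}=\av(|T|^2).\]
So the coefficient of $t^2$ in \eqref{expansion} vanishes, as it must for $h\in\varepsilon(g)$.
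\end{rem}

\subsection{The obstruction polynomial}

\begin{thm}
\label{obstruction}
For all $A,B\in\ii\su(n)$,
\[\Ltwo{\Eop_g''(h_A,h_A)}{h_B}=-\frac{4pq(pq-1)(p^2-1)^2(q^2-1)^2}{(n^2-1)(n^2-4)}\Vol(M,g)\,\tr(A^2B).\]
\end{thm}
\begin{proof}
The trilinear form $\Ltwo{\Eop_g''(h_{A_1},h_{A_2})}{h_B}$ is $\SU(n)$-invariant and symmetric in $A_1,A_2$. Multilinear conjugation invariants of matrices are linear combinations of products of traces of monomials \cite{Procesi}. On three trace-free matrices, only $\tr(A_1A_2B)$ and $\tr(A_2A_1B)$ survive. Hence there is a constant $\sigma$ with
\[\Ltwo{\Eop_g''(h_A,h_A)}{h_B}=\sigma\Vol(M,g)\tr(A^2B).\]
To find it, take $A=B=\xi\xi^\ast-\frac1nI_n$, for which $\tr(A^3)=(n-1)(n-2)/n^2$. Proposition~\ref{psihermitian} with $E=n$, together with Lemmas~\ref{firstterm} and~\ref{secondterm}, gives
\[\sigma\,\frac{(n-1)(n-2)}{n^2}=8C(\kappa PQ-3D)-12C(\kappa PQ-2D)=-4C\kappa PQ.\]
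Substituting the values of $C$, $\kappa$, $P$ and $Q$ yields the stated constant.
\end{proof}

The factor $(pq-1)(p^2-1)^2(q^2-1)^2$ also appears in \cite[\S7]{SS24}, where the normalizations are different.

\begin{proof}[Proof of Theorem~\ref{main}]
Identify $h_A\in\varepsilon(g)$ with $X=\ii A\in\su(n)$ by Proposition~\ref{param}. The constant in Theorem~\ref{obstruction} is nonzero for $p,q\geq2$. By Proposition~\ref{koiso}, $h_A$ is therefore integrable to second order if and only if $\tr(A^2B)=0$ for every trace-free Hermitian $B$. This says that $A^2$ is a multiple of $I_n$, that is, $X\in\quadric$, which proves (i).

If $A\neq0$ and $A^2$ is a multiple of $I_n$, then the eigenvalues of $A$ are $\pm r$ for some $r>0$. Since $\tr A=0$, both signs occur equally often, so $n$ is even. For odd $n$ we thus have $\quadric=\{0\}$, and $g$ is rigid by Proposition~\ref{koiso}.
\end{proof}

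\begin{thebibliography}{99}

\bibitem{BHMW} W.~Batat, S.~J.~Hall, T.~Murphy, J.~Waldron: \emph{Rigidity of $SU_n$-type symmetric spaces}, Int. Math. Res. Not. IMRN (2024).

\bibitem{besse} A.~L.~Besse: \emph{Einstein manifolds}, Springer, 1987.

\bibitem{GG04} J.~Gasqui, H.~Goldschmidt: \emph{Radon transforms and the rigidity of the Grassmannians}, Ann. of Math. Stud. 156, Princeton University Press, 2004.

\bibitem{Gau84} P.~Gauduchon: \emph{La $1$-forme de torsion d'une vari\'et\'e hermitienne compacte}, Math. Ann. 267 (1984), 495--518.

\bibitem{Hall24} S.~J.~Hall: \emph{The Fubini--Study metric on an `odd' Grassmannian is rigid}, arXiv:2403.18757.

\bibitem{HSS} S.~J.~Hall, P.~Schwahn, U.~Semmelmann: \emph{On the rigidity of the complex Grassmannians}, Trans. Amer. Math. Soc. (2025).

\bibitem{Koiso80} N.~Koiso: \emph{Rigidity and stability of Einstein metrics -- the case of compact symmetric spaces}, Osaka J. Math. 17 (1980), 51--73.

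\bibitem{Koiso82} N.~Koiso: \emph{Rigidity and infinitesimal deformability of Einstein metrics}, Osaka J. Math. 19 (1982), 643--668.

\bibitem{KS} K.~Kr\"oncke, U.~Semmelmann: \emph{On stability and scalar curvature rigidity of quaternion-K\"ahler manifolds}, arXiv:2412.13351.

\bibitem{LY} K.~Liu, X.~Yang: \emph{Ricci curvatures on Hermitian manifolds}, Trans. Amer. Math. Soc. 369 (2017), 5157--5196. Numbering as in arXiv:1404.2481.

\bibitem{MS10} A.~Moroianu, U.~Semmelmann: \emph{The Hermitian Laplace operator on nearly K\"ahler manifolds}, Comm. Math. Phys. 294 (2010), 251--272.

\bibitem{NS23} P.-A.~Nagy, U.~Semmelmann: \emph{Second order Einstein deformations}, arXiv:2305.07391.

\bibitem{Procesi} C.~Procesi: \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. 19 (1976), 306--381.

\bibitem{SS24} P.~Schwahn, U.~Semmelmann: \emph{On the rigidity of the complex Grassmannians}, arXiv:2403.04681.

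\end{thebibliography}

\end{document}
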